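\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\rnm}{\rr^n\times\rr^m}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B_q}
\newcommand{\cd}{\mathcal D_{s_1,s_2}}
\newcommand{\cf}{\mathcal F}
\newcommand{\cm}{\mathcal M}
\newcommand{\crz}{\mathcal R}
\newcommand{\cs}{\mathcal S}
\newcommand{\ls}{\lesssim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{\bf A Short Proof of the Boundedness Criterion for Sublinear
Operators on Product Hardy Spaces\thanks{{\it Mathematics Subject
Classification:} Primary 42B30; Secondary 42B20, 42B25.
{\it Key words and phrases:} product Hardy space; sublinear operator;
finite atomic decomposition; Calder\'on reproducing formula.}}
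\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $0<p\le q\le1$, $s_1\ge\lfloor n(1/p-1)\rfloor$ and
$s_2\ge\lfloor m(1/p-1)\rfloor$. Chang, Yang and Zhou showed that a
sublinear operator with values in a $q$-quasi-Banach space has a bounded
extension to $H^p(\rnm)$ exactly when it is uniformly bounded on smooth
$(p,2,s_1,s_2)$-atoms. This paper gives a short proof of their theorem in
which the operator is applied only to finite sums of atoms. The point is
that truncating a Calder\'on formula with compactly supported kernels
leaves an error consisting of four explicit terms, each a small multiple
of a smooth atom.
\end{abstract}

\section{Introduction}

Atoms have been a basic tool for Hardy spaces on product domains since the
work of S.-Y. A. Chang and R. Fefferman \cite{cf1,cf2,cf3}; see also
\cite{fe1,fe2}. An estimate on atoms, however, does not automatically pass
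to infinite sums of atoms. Starting from an example of Meyer, Bownik
\cite{b} found a linear functional that is uniformly bounded on
$(1,\infty)$-atoms and has no bounded extension to $H^1(\rr^n)$. Yang and
Zhou \cite{yz} and, independently, Meda, Sj\"ogren and Vallarino
\cite{msv} showed that this cannot happen for atoms normalized in $L^2$.

On $\rnm$ the corresponding criterion is due to D.-C. Chang, Yang and Zhou
\cite{cyz}. Bownik, Li, Yang and Zhou \cite{blyz} obtained a weighted
anisotropic version through finite atomic decompositions, for atoms with
additional vanishing moments. If the operator is already known to be
bounded on a Lebesgue space, one can instead use atomic decompositions
that converge in that space; see Han, Lu and Zhao \cite{hlz} and, for
spaces of homogeneous type, He, Yang and Zheng \cite{hyz}. The criterion
of \cite{cyz} has no such hypothesis.

The aim of this paper is to give a short proof of that criterion, for the
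full range of exponents and moments. We begin with the definitions.

For nonnegative integers $s_1,s_2$, let $\cd(\rnm)$ consist of those
$f\in C_c^\infty(\rnm)$ for which
\begin{equation}\label{mom}
\int_{\rr^n}f(x_1,x_2)x_1^{\alpha_1}\,dx_1\equiv0
\quad(|\alpha_1|\le s_1),\qquad
\int_{\rr^m}f(x_1,x_2)x_2^{\alpha_2}\,dx_2\equiv0
\quad(|\alpha_2|\le s_2).
\end{equation}
A dyadic rectangle is a product $R=I\times J$ of half-open dyadic cubes
$I\subset\rr^n$ and $J\subset\rr^m$. We write $2R$ for the concentric open
rectangle with doubled sides, and $\cm(\Omega)$ for the family of maximal
dyadic rectangles contained in a set $\Omega$.

\begin{defn}\label{d1}
Let $0<p\le1$, $s_1\ge\lfloor n(1/p-1)\rfloor$ and
$s_2\ge\lfloor m(1/p-1)\rfloor$. A \emph{$(p,2,s_1,s_2)$-atom} is a
function $a$, supported in an open set $\Omega\subset\rnm$ of finite
measure, with the following properties:
\begin{enumerate}
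\item[(i)] $a=\sum_{R\in\cm(\Omega)}a_R$, where each $a_R$ is supported in
$2R$ and satisfies \eqref{mom};
\item[(ii)] both $\|a\|_{L^2}^2$ and
$\sum_{R\in\cm(\Omega)}\|a_R\|_{L^2}^2$ are at most $|\Omega|^{1-2/p}$.
\end{enumerate}
An atom is called \emph{smooth} if it belongs to $\cd(\rnm)$.
\end{defn}

\begin{defn}\label{d2}
The space $H^p(\rnm)$ consists of the sums $f=\sum_k\lambda_ka_k$,
convergent in $\cs'(\rnm)$, in which the $a_k$ are
$(p,2,s_1,s_2)$-atoms and $\sum_k|\lambda_k|^p<\infty$. The infimum of
$(\sum_k|\lambda_k|^p)^{1/p}$ over these representations is
$\|f\|_{H^p}$.
\end{defn}

\begin{defn}\label{d3}
Let $0<q\le1$. A \emph{$q$-quasi-Banach space} $\cb$ is a complete
quasi-normed space in which $\|\cdot\|_{\cb}^q$ is subadditive. A map $T$
from a linear space to $\cb$ is \emph{$\cb$-sublinear} if, for all $f,g$
in that space and $\lambda,\nu\in\mathbb C$,
\begin{align}
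\|T(\lambda f+\nu g)\|_{\cb}^q
&\le|\lambda|^q\|Tf\|_{\cb}^q+|\nu|^q\|Tg\|_{\cb}^q,\label{sub1}\\
\|Tf-Tg\|_{\cb}&\le\|T(f-g)\|_{\cb}.\label{sub2}
\end{align}
\end{defn}

The result to be proved is \cite[Theorem 1.1]{cyz}.

\begin{thm}\label{t1}
Let $0<p\le q\le1$, $s_1\ge\lfloor n(1/p-1)\rfloor$ and
$s_2\ge\lfloor m(1/p-1)\rfloor$. A $\cb$-sublinear operator $T$ from
$\cd(\rnm)$ to a $q$-quasi-Banach space $\cb$ has a bounded
$\cb$-sublinear extension $H^p(\rnm)\to\cb$ if and only if
\[
A:=\sup\{\|Ta\|_{\cb}:\ a\text{ is a smooth }
(p,2,s_1,s_2)\text{-atom}\}<\infty.
\]
\end{thm}

It follows in a few lines from the next statement, which involves no
operator.

\begin{thm}\label{t2}
Let $p,s_1,s_2$ be as in Definition \ref{d1}.
\begin{enumerate}
\item[\rm(i)] Every $f\in\cd(\rnm)$ is a finite sum $\sum_k\lambda_ka_k$
with smooth atoms $a_k$ and $\sum_k|\lambda_k|^p\le C\|f\|_{H^p}^p$, where
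$C$ depends only on $n,m,p,s_1,s_2$.
\item[\rm(ii)] $\cd(\rnm)$ is a dense subspace of $H^p(\rnm)$.
\end{enumerate}
\end{thm}

Both theorems are proved in Section 2. For Theorem \ref{t2}(i) we truncate
a Calder\'on reproducing formula in which \emph{both} kernels have compact
support. The truncated part involves finitely many dyadic rectangles, and
the stopping time of Chang and Fefferman groups them into smooth atoms
(Lemma \ref{l2}). The integrals over the scales telescope, so the error is
given exactly in terms of four mollifications of $f$. One application of
Taylor's formula shows that it is small (Lemma \ref{l4}).

\begin{rem}
In \cite{cyz} one of the two kernels has compactly supported Fourier
transform, and the atomic series is infinite. Moving $T$ through that
series requires an auxiliary weighted norm, pointwise and tail estimates
giving convergence in that norm, and a decomposition over products of
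annuli with moment corrections giving continuity of $T$ in that norm
\cite[Lemmas 2.1--2.4]{cyz}. Here the identity \eqref{four} replaces all
of these steps.

The closest earlier argument is that of \cite[Section 5]{blyz}. The plan
of writing $f$ as a finite atomic sum plus a small error comes from
\cite{msv}, and \cite{blyz} carries it out on product spaces by a size
estimate for the omitted rectangles, assuming additional moments.
Computing the error exactly removes both that estimate and that
assumption in the present setting. The telescoping identity \eqref{tel}
is itself a standard device in the theory of Calder\'on's formula; compare
\cite{c,fjw} and, for a discrete version with compact supports,
\cite{dkkp}.
\end{rem}

Two classical facts about product spaces are used without proof: the
$L^2$-boundedness of the strong maximal operator $M_s$, and the estimate
for the area function of a single atom (Lemma \ref{l1}). Both are also
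taken as known in \cite{cyz}.

In what follows $p,s_1,s_2$ are fixed, and $U\ls V$ means $U\le CV$ with
$C$ depending only on $n,m,p,s_1,s_2$. We omit $\rnm$ from the names of
function spaces, and we use the Fourier transform
$\widehat h(\xi)=\int h(x)e^{-2\pi ix\cdot\xi}\,dx$.

\section{Proofs of Theorem 1.1 and Theorem 1.2}

Write $n_1=n$ and $n_2=m$. For $i=1,2$, fix a real radial function
$\psi^{(i)}\in C_c^\infty(\rr^{n_i})$, supported in
$\{|x_i|\le1/(8\sqrt{n_i})\}$, whose moments of order at most $s_i$ vanish
and which satisfies
\begin{equation}\label{norm}
\int_0^\infty\widehat{\psi^{(i)}}(\tau\xi)^2\,\frac{d\tau}{\tau}=1
\qquad(\xi\ne0).
\end{equation}
A constant multiple of $\Delta^{s_i+1}\eta$ will do, where $\eta$ is a
nonzero real radial bump function with small support. For $\tau>0$ and
$t=(t_1,t_2)\in(0,\infty)^2$, put
$\psi^{(i)}_\tau(x_i)=\tau^{-n_i}\psi^{(i)}(x_i/\tau)$ and
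$\psi_t=\psi^{(1)}_{t_1}\otimes\psi^{(2)}_{t_2}$. On
$X=\rr^{n_1+n_2}\times(0,\infty)^2$ we use the measure
$d\mu=dy\,dt_1\,dt_2/(t_1t_2)$. For $f\in\cs'$, set
$Wf(y,t)=(\psi_t*f)(y)$ and define the area function
\[
Sf(x)=\bigg(\int_{|y_1-x_1|<t_1,\ |y_2-x_2|<t_2}|Wf(y,t)|^2\,
\frac{d\mu(y,t)}{t_1^{n_1}t_2^{n_2}}\bigg)^{1/2}.
\]

The following estimate is part of the classical area function
characterization of $H^p$; see \cite{cf1,cf2,cf3,fe1,fe2}.

\begin{lem}\label{l1}
Every $(p,2,s_1,s_2)$-atom $a$ satisfies $\|Sa\|_{L^p}\ls1$.
\end{lem}

No extension theorem is needed to pass from this to $H^p$. If
$f=\sum_k\lambda_ka_k$ in $\cs'$, then $Wf=\sum_k\lambda_kWa_k$ pointwise.
Hence $Sf\le\sum_k|\lambda_k|Sa_k$, and therefore
\begin{equation}\label{area}
\|Sf\|_{L^p}\ls\|f\|_{H^p}.
\end{equation}

By \eqref{norm} and Plancherel's theorem, $W:L^2\to L^2(X,\mu)$ is an
isometry. Thus $\|W^*\|\le1$ and $W^*W$ is the identity, which is
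Calder\'on's formula. For a dyadic rectangle $R=I\times J$, let $d_I,d_J$
be the diameters of $I,J$, and let
\[
R^+=R\times(d_I,2d_I]\times(d_J,2d_J].
\]
These sets partition $X$. Given $f\in L^2$, put
$c_R=\|\chi_{R^+}Wf\|_{L^2(X,\mu)}$ and let $\crz$ be the family of dyadic
rectangles with $c_R>0$. For $\cf\subset\crz$ define
\[
f_\cf=W^*\Big(\sum_{R\in\cf}\chi_{R^+}Wf\Big),\qquad
S_\cf=\Big(\sum_{R\in\cf}\frac{c_R^2}{|R|}\chi_R\Big)^{1/2}.
\]
Then $f_\crz=f$, and $f_\cf=\sum_\nu f_{\cf_\nu}$ in $L^2$ for every
partition $\{\cf_\nu\}$ of $\cf$. Moreover,
\begin{equation}\label{basic}
\|f_\cf\|_{L^2}^2\le\sum_{R\in\cf}c_R^2
\qquad\text{and}\qquad S_\cf\ls Sf.
\end{equation}
The first inequality holds because $\|W^*\|\le1$. The second holds because
$x\in R$ and $(y,t)\in R^+$ imply $|y_i-x_i|<t_i$ and
$t_1^{n_1}t_2^{n_2}\ls|R|$. Finally, the formula
\[
f_{\{R\}}(x)=\int_{R^+}\psi_t(x-y)\,Wf(y,t)\,d\mu(y,t)
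\]
and the choice of $\psi^{(i)}$ show that $f_{\{R\}}$ belongs to $\cd$ and
is supported in $2R$. In particular, $f_\cf\in\cd$ when $\cf$ is finite.

The next lemma is the construction of Chang and Fefferman \cite{cf1,cf2},
applied to a finite family.

\begin{lem}\label{l2}
Let $f\in L^2$. Every finite family $\cf\subset\crz$ can be partitioned
into finitely many families $\cf_k$ such that $f_{\cf_k}=\lambda_ka_k$,
where the $a_k$ are smooth atoms and
$\sum_k|\lambda_k|^p\ls\|S_\cf\|_{L^p}^p$.
\end{lem}

\begin{proof}
For $k\in\mathbb Z$ let $E_k=\{S_\cf>2^k\}$. On each $R\in\cf$ the
function $S_\cf$ is bounded above and bounded away from zero. So there is
a largest $k$ with $|R\cap E_k|>|R|/2$, and we put $R$ in the
corresponding family $\cf_k$. For the finitely many $k$ with
$\cf_k\ne\emptyset$, let
\[
\Omega_k=\bigcup_{R\in\cf_k}2R,\qquad
\lambda_k=2^{k+2}|\Omega_k|^{1/p},\qquad
a_k=\lambda_k^{-1}f_{\cf_k}.
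\]
On $\Omega_k$ we have $M_s\chi_{E_k}>2^{-n_1-n_2-1}$. Hence
$|\Omega_k|\ls|E_k|$ and
\[
\sum_k\lambda_k^p\ls\sum_{k\in\mathbb Z}2^{kp}|E_k|
\ls\|S_\cf\|_{L^p}^p.
\]
Since $|R\setminus E_{k+1}|\ge|R|/2$ for $R\in\cf_k$, we also have
\begin{equation}\label{size}
\sum_{R\in\cf_k}c_R^2\le2\int_{\Omega_k\setminus E_{k+1}}S_\cf^2\,dx
\le2^{2k+3}|\Omega_k|\le\lambda_k^2|\Omega_k|^{1-2/p}.
\end{equation}

The function $a_k$ lies in $\cd$ and is supported in the bounded open set
$\Omega_k$. Assign each $R\in\cf_k$ to one $Q\in\cm(\Omega_k)$ containing
it, and note that $2R\subset2Q$. Let $\cf_{k,Q}$ be the family assigned to
$Q$. The functions $\lambda_k^{-1}f_{\cf_{k,Q}}$ decompose $a_k$ as in
Definition \ref{d1}(i). Applying \eqref{basic} to $\cf_k$ and to each
$\cf_{k,Q}$, and then using \eqref{size}, gives both bounds in Definition
\ref{d1}(ii).
\end{proof}

To treat the error we need a simple way to recognize atoms.

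\begin{lem}\label{l3}
Let $r_1,r_2>0$, and let $g\in\cd$ be supported in
$\{|x_1|\le r_1,\ |x_2|\le r_2\}$. If
\[
(8r_1)^{n_1/p}(8r_2)^{n_2/p}\|g\|_{L^\infty}\le1,
\]
then $g$ is a smooth atom. In particular, $\cd\subset H^p$.
\end{lem}

\begin{proof}
Let $\ell_i$ be the power of $2$ in $(2r_i,4r_i]$, and put
$R=[0,\ell_1)^{n_1}\times[0,\ell_2)^{n_2}$ and $\Omega=2R$. Then
$R\in\cm(\Omega)$, the support of $g$ lies in $\Omega$, and
$\|g\|_{L^\infty}\le|\Omega|^{-1/p}$. So Definition \ref{d1} is satisfied
with the single piece $a_R=g$.
\end{proof}

We now come to the main step.

\begin{lem}\label{l4}
Let $f\in\cd$ and $\varepsilon>0$. There are a finite family
$\cf\subset\crz$ and smooth atoms $b_1,\dots,b_4$ such that
\[
f=f_\cf+\varepsilon(b_1+b_2+b_3+b_4).
\]
\end{lem}

\begin{proof}
Define $\Phi^{(i)}$ on $\rr^{n_i}$ by
\[
\widehat{\Phi^{(i)}}(\xi)
=\int_1^\infty\widehat{\psi^{(i)}}(\tau\xi)^2\,\frac{d\tau}\tau
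=1-\int_0^1\widehat{\psi^{(i)}}(\tau\xi)^2\,\frac{d\tau}\tau
\qquad(\xi\ne0).
\]
The first expression is bounded and rapidly decreasing, so $\Phi^{(i)}$ is
smooth. The second shows that, with $\delta_0$ the Dirac mass,
\[
\Phi^{(i)}=\delta_0-\lim_{u\to0^+}\int_u^1
\psi^{(i)}_\tau*\psi^{(i)}_\tau\,\frac{d\tau}\tau\quad\text{in }\cs',
\]
so $\Phi^{(i)}$ is supported in the unit ball. Letting $\xi\to0$ gives
$\int\Phi^{(i)}=1$. Define $\Phi^{(i)}_\tau$ and $\Phi_t$ in the same way
as $\psi^{(i)}_\tau$ and $\psi_t$. Comparing Fourier transforms, we find
\begin{equation}\label{tel}
\int_u^v\psi^{(i)}_\tau*\psi^{(i)}_\tau\,\frac{d\tau}\tau
=\Phi^{(i)}_u-\Phi^{(i)}_v\qquad(0<u<v<\infty).
\end{equation}

For a positive integer $N$, let $\cf$ consist of those $I\times J\in\crz$
for which the side lengths of $I$ and $J$ lie in $[2^{-N},2^N)$. This
family is finite, because $f$ and the $\psi^{(i)}$ have compact support.
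With $u_i=2^{-N}\sqrt{n_i}$ and $v_i=2^N\sqrt{n_i}$, \eqref{tel} gives
\[
f_\cf=\int_{u_2}^{v_2}\!\!\int_{u_1}^{v_1}\psi_t*\psi_t*f\,
\frac{dt_1}{t_1}\frac{dt_2}{t_2}
=\big[(\Phi^{(1)}_{u_1}-\Phi^{(1)}_{v_1})\otimes
(\Phi^{(2)}_{u_2}-\Phi^{(2)}_{v_2})\big]*f.
\]
Writing $g_{t_1,t_2}=\Phi_t*f$, we obtain
\begin{equation}\label{four}
f-f_\cf=(f-g_{u_1,u_2})+g_{u_1,v_2}+g_{v_1,u_2}-g_{v_1,v_2}.
\end{equation}
Convolution with $\Phi_t$ preserves \eqref{mom}, so all four terms lie in
$\cd$. It remains to check that each of them, divided by $\varepsilon$,
satisfies the hypothesis of Lemma \ref{l3} when $N$ is large.

Choose $r\ge1$ such that $f$ is supported in
$\{|x_1|\le r,\ |x_2|\le r\}$. Then $g_{t_1,t_2}$ is supported in
$\{|x_1|\le r+t_1,\ |x_2|\le r+t_2\}$. As $N\to\infty$, the first term in
\eqref{four} tends to zero uniformly, and its support stays in a fixed
bounded set. This settles the first term.

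For the other three, let $h$ be a bounded function on $\rr^{n_i}$,
supported in $\{|x_i|\le r\}$, whose moments of order at most $s_i$
vanish. Then
\[
\|\Phi^{(i)}_\tau*h\|_{L^\infty}
\le C_r(r+\tau)^{-n_i-s_i-1}\|h\|_{L^\infty}\qquad(\tau>0),
\]
with $C_r$ independent of $h$ and $\tau$. For $\tau\le1$ this follows from
$\Phi^{(i)}\in L^1$. For $\tau>1$, subtract from
$y_i\mapsto\Phi^{(i)}_\tau(x_i-y_i)$ its Taylor polynomial of degree $s_i$
at $0$; the remainder is $O(\tau^{-n_i-s_i-1}|y_i|^{s_i+1})$, uniformly in
$x_i$. Convolution in one variable preserves the support condition and the
vanishing moments in the other. We may therefore apply this bound to $f$
in each variable in turn, and get
\[
\|g_{t_1,t_2}\|_{L^\infty}\prod_{i=1}^2(r+t_i)^{n_i/p}
\le C_r^2\|f\|_{L^\infty}\prod_{i=1}^2(r+t_i)^{n_i(1/p-1)-s_i-1}.
\]
Both exponents on the right are negative, since
$s_i\ge\lfloor n_i(1/p-1)\rfloor$. Hence the right side tends to zero as
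$\max\{t_1,t_2\}\to\infty$, which settles the last three terms in
\eqref{four}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(i) Let $0\ne f\in\cd$. The number $\varepsilon=\|f\|_{H^p}$ is finite by
Lemma \ref{l3}. It is positive by \eqref{area}, because $Wf\ne0$. Apply
Lemma \ref{l4} with this $\varepsilon$, and then Lemma \ref{l2} to the
resulting family $\cf$. This gives a finite decomposition into smooth
atoms,
\[
f=\sum_k\lambda_ka_k+\varepsilon(b_1+b_2+b_3+b_4).
\]
By \eqref{basic} and \eqref{area}, its coefficients satisfy
\[
\sum_k|\lambda_k|^p+4\varepsilon^p
\ls\|Sf\|_{L^p}^p+\varepsilon^p\ls\|f\|_{H^p}^p.
\]

(ii) Finite linear combinations of atoms lie in $L^2$ and are dense in
$H^p$ by Definition \ref{d2}. So it suffices to approximate
$f\in L^2\cap H^p$. By \eqref{basic} and \eqref{area}, $S_\crz\in L^p$.
Dominated convergence therefore provides finite families
$\ca_1\subset\ca_2\subset\cdots$ with union $\crz$ such that
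$\|S_{\crz\setminus\ca_j}\|_{L^p}^p\le2^{-j}$. Apply Lemma \ref{l2} to
each family $\ca_{l+1}\setminus\ca_l$ with $l\ge j$. The resulting
subfamilies partition $\crz\setminus\ca_j$. They thus give an atomic
decomposition of $f-f_{\ca_j}$ that converges in $L^2$, and hence in
$\cs'$. Consequently,
\[
\|f-f_{\ca_j}\|_{H^p}^p\ls\sum_{l\ge j}2^{-l}\longrightarrow0
\qquad(j\to\infty).
\]
Since $f_{\ca_j}\in\cd$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Every atom satisfies $\|a\|_{H^p}\le1$, so the existence of a bounded
extension implies $A<\infty$.

Conversely, suppose that $A<\infty$. Decompose $f\in\cd$ as in Theorem
\ref{t2}(i). Finitely many applications of \eqref{sub1}, together with
$p\le q$, give
\[
\|Tf\|_{\cb}\le A\Big(\sum_k|\lambda_k|^q\Big)^{1/q}
\le A\Big(\sum_k|\lambda_k|^p\Big)^{1/p}\ls A\|f\|_{H^p}.
\]
By \eqref{sub2}, it follows that $\|Tf-Tg\|_{\cb}\ls A\|f-g\|_{H^p}$ for
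all $f,g\in\cd$. Since $\cd$ is dense in $H^p$ and $\cb$ is complete, $T$
has a unique continuous extension to $H^p$. The functions
$\|\cdot\|_{\cb}^q$ and $\|\cdot\|_{H^p}^p$ are subadditive and hence
continuous. So \eqref{sub1}, \eqref{sub2} and the bound
$\|Tf\|_{\cb}\ls A\|f\|_{H^p}$ pass to the limit, and the extension is a
bounded $\cb$-sublinear operator.
\end{proof}

\end{document}
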